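\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cross}{cr}

\title[Singular KP solitons at generic multi-times]
{On singular KP solitons at generic multi-times and a Deodhar-type decomposition of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Go-diagrams describe the contour plots of singular KP solitons as $t\to-\infty$, and Huang recently found the Go-diagram of a combination of regular solitons. We extend the description to all points of the Grassmannian and to all generic multi-times of the KP hierarchy. A single local rule characterizes the contour plots that occur. Over any field, the points with a given plot form the product of a torus and an affine space, with one affine coordinate for each black $X$-crossing. Every generic multi-time thus gives a decomposition of the Grassmannian whose pieces are equinumerous with the Go-diagrams, and the Deodhar decomposition is one member of this family. For a $\kappa$-direct sum of arbitrary blocks we determine the piece and the Go-diagram, and we show that the number of black crossings between different blocks is conserved.
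\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The soliton solutions of the Kadomtsev--Petviashvili (KP) equation
\[
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\]
are built from real numbers $\kappa=(\kappa_1<\dots<\kappa_M)$ and a point $A$ of the real Grassmannian $\Gr(N,M)$. They have the form $u=2(\ln\tau)_{xx}$ with
\begin{equation}\label{eq:tau}
\tau=\sum_{I}\Delta_I(A)\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)\,e^{\theta_I},\qquad
\theta_I=\sum_{j\in I}\theta_j,\qquad \theta_j=\kappa_jx+\kappa_j^2y+h_j .
\end{equation}
Here $I$ ranges over the $N$-element subsets of $[M]=\{1,\dots,M\}$, and $\Delta_I(A)$ is a Pl\"ucker coordinate. For the KP equation $h_j$ is $\kappa_j^3t$ plus a phase constant, and the higher flows add $\sum_{n\ge4}\kappa_j^nt_n$. We let $h$ be any vector in $\R^M$ and call it the \emph{multi-time}.

When $(x,y,h)$ is viewed on a large scale, the plane splits into regions in each of which one term of \eqref{eq:tau} dominates. This subdivision, with each region labeled by its dominant set $I$, is the \emph{contour plot} $\Gamma(A)$. Its edges are the line-solitons. A line-soliton is singular when the Pl\"ucker coordinates on its two sides have opposite signs.

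Kodama and Williams \cite{KW13} analyzed the limit $t\to-\infty$, that is, the multi-time $h_j=-\kappa_j^3$. There the contour plot is determined by the Deodhar component of $A$. These components are products of tori and affine spaces \cite{D,MR}, and they are indexed by \emph{Go-diagrams}, Young diagrams partly filled with black and white stones (see also \cite{TW,Mc,Si}). This analysis is the basis of their theorem that $u$ is regular for all $t$ exactly when $A$ is totally nonnegative. Contour plots at other multi-times have been studied for totally positive $A$, where they give plabic graphs \cite{KW14,KK,GPW}.

Products of vertex operators provide a natural supply of singular solutions. They correspond to the \emph{$\kappa$-direct sums} of Huang, Kodama and Li \cite{HKL}. The main theorem of Huang \cite{H} treats a $\kappa$-direct sum of totally nonnegative blocks. It assembles a Go-diagram from the Le-diagrams of the blocks, and colors an additional stone black when it belongs to line-solitons $[i,j]$ and $[k,l]$ with $i<k<j<l$. That theorem concerns direct sums only, requires nonnegative blocks, and describes the single multi-time $h_j=-\kappa_j^3$. In this paper we remove all three restrictions.

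The smallest case shows what to expect. Let $A\in\Gr(2,4)$ with $\Delta_{12}\Delta_{23}\Delta_{34}\Delta_{14}\ne0$, let $t\ll0$, and recall that
\[
\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}.
\]
If $\Delta_{13}\neq0$, the plot has five regions, and their Pl\"ucker coordinates determine $\Delta_{24}$. If $\Delta_{13}=0$, the central region collapses to a crossing of the solitons $[1,3]$ and $[2,4]$. The four remaining regions then satisfy one relation, while $\Delta_{24}$ becomes a free parameter that the plot does not see. We shall prove that, in general, such local relations are the only constraints and such local parameters are the only hidden ones.

The lines $\theta_i=\theta_j$ cut the plane into chambers. We define a \emph{Go-plot} to be a labeling of the chambers by $N$-element sets such that, on crossing a line $\theta_i=\theta_j$ with $i<j$ from left to right, either the label is unchanged or $i$ is replaced by $j$. Following \cite{KW13}, an $X$-crossing of $[i,j]$ and $[k,l]$ with $i<k$ is \emph{black} if $i<k<j<l$, and \emph{white} otherwise. For a Go-plot $\Gamma$ put
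\begin{equation}\label{eq:rb}
r(\Gamma)=\#\{\text{regions}\}-\#\{X\text{-crossings}\}-1,\qquad
b(\Gamma)=\#\{\text{black }X\text{-crossings}\}.
\end{equation}
Our main result (Theorem~\ref{th:main} and Corollary~\ref{cor:count}) is as follows.

\begin{theorem}\label{th:A}
Let $(\kappa,h)$ be generic and let $\F$ be any field. Every Go-plot $\Gamma$ is a contour plot, and explicit ratios of Pl\"ucker coordinates give an isomorphism
\[
Z_\Gamma:=\{A\in\Gr(N,M)(\F):\Gamma(A)=\Gamma\}\;\cong\;(\F^*)^{r(\Gamma)}\times\F^{\,b(\Gamma)} .
\]
The sets $Z_\Gamma$ partition the Grassmannian and refine the positroid stratification. The Go-plots with a given decorated permutation and $b$ black $X$-crossings are equinumerous with the Go-diagrams with that permutation and $b$ black stones.
\end{theorem}

For $h_j=-\kappa_j^3$ the sets $Z_\Gamma$ are the Deodhar components. For other multi-times the decomposition can differ from the Deodhar decomposition and from all its cyclic shifts and reflections (Example~\ref{ex:26}). Applied to $\kappa$-direct sums, our results give the following extension of \cite{H} (Theorem~\ref{th:sum}).

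\begin{theorem}\label{th:B}
Let $A$ be the $\kappa$-direct sum of arbitrary blocks $A_1,\dots,A_K$, and let $2\beta$ be the number of crossings between chords of different blocks in the chord diagram.
\begin{itemize}
\item At every generic multi-time, exactly $\beta$ black $X$-crossings involve two different blocks.
\item We have $Z_{\Gamma(A)}\cong Z_{\Gamma(A_1)}\times\dots\times Z_{\Gamma(A_K)}\times\F^{\,\beta}$, and the $\kappa$-direct sums are the points at which the last $\beta$ coordinates vanish.
\item The Go-diagram of $A$ is the composite of the Go-diagrams of the blocks. Exactly $\beta$ of the additional stones are black.
\end{itemize}
\end{theorem}

Theorem~\ref{th:A} is proved in two independent steps. A sweep of the plane shows that $\sum_\Gamma(q-1)^{r(\Gamma)}q^{b(\Gamma)}$ is the number of points of $\Gr(N,M)$ over $\F_q$. A convexity argument shows that the proposed coordinates determine $A$. Together the two steps force every value of the coordinates to occur.

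The sweep is a two-dimensional form of Deodhar's recursion \cite{D}. The ordering used in the second step is modeled on the filtration of Reeb chords by their length in Legendrian topology. For totally positive $A$ and plots without $X$-crossings, the Laurent formulas we obtain are known from cluster algebra theory \cite{Sc,KW14}. Other decompositions into products of tori and affine spaces are constructed from braid words, weaves or lattice paths \cite{HR,CGGS,ACHLLW,Ma}. To our knowledge, the points with a prescribed contour plot at a general multi-time have not been described before.

Section~\ref{sec:2} introduces Go-plots and their vertices, and Section~\ref{sec:3} contains the sweep. In Section~\ref{sec:4} we reconstruct $A$ from its coordinates and prove the main theorem. Section~\ref{sec:5} compares Go-plots with Go-diagrams and treats $\kappa$-direct sums. Examples are given in Section~\ref{sec:6}.

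\section{Contour plots of KP solitons and Go-plots}\label{sec:2}
In this section we describe contour plots through a line arrangement and list their possible vertices. The variable $x$ increases to the right and $y$ increases upward.

\subsection{The line arrangement}
For $i<j$ let $L_{ij}$ be the line $\theta_i=\theta_j$. On it $x+(\kappa_i+\kappa_j)y$ is constant, and $\theta_i>\theta_j$ to its left. Differentiating along this line gives
\begin{equation}\label{eq:rate}
\frac{d}{dy}(\theta_m-\theta_i)=(\kappa_m-\kappa_i)(\kappa_m-\kappa_j)\qquad\text{along }L_{ij},
\end{equation}
which is negative exactly when $i<m<j$. Two disjoint pairs of indices \emph{interlace} if exactly one index of the first pair lies between the indices of the second.

\begin{definition}
The pair $(\kappa,h)$ is \emph{generic} if the sums $\kappa_i+\kappa_j$, $i<j$, are distinct, and the only concurrent triples of lines are $L_{ij},L_{ik},L_{jk}$ for $i<j<k$.
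\end{definition}

If three pairs do not form a triangle, some index $i$ occurs in only one of them. When the sums are distinct, concurrency of the three lines is a linear equation in $h$ in which $h_i$ has a nonzero coefficient. Hence all $h$ outside finitely many hyperplanes are generic. For $h_j=-\kappa_j^3$, concurrency is a quadratic equation in $\kappa_i$ whose leading coefficient is the difference of the other two sums. So this multi-time is generic for almost all $\kappa$.

From now on $(\kappa,h)$ is generic. The two-dimensional cells of the arrangement are called \emph{chambers} and the one-dimensional cells \emph{walls}. Each vertex is a \emph{double point} $L_{ij}\cap L_{kl}$, with four distinct indices, or a \emph{triple point} $L_{ij}\cap L_{ik}\cap L_{jk}$. We fix horizontal lines $y=y_-$ and $y=y_+$ lying below and above all vertices, respectively.

\subsection{Go-plots}
Represent $A\in\Gr(N,M)(\F)$ by an $N\times M$ matrix, and let $\rk(S)$ be the rank of the columns in $S\subset[M]$. For a chamber $C$, let $I_A(C)$ be the set of $j$ such that column $j$ is not in the span of the columns $i$ with $\theta_i>\theta_j$ on $C$. By the greedy algorithm, $I_A(C)$ is the unique maximizer of $\theta_I$ on $C$ among the sets with $\Delta_I(A)\ne0$. For $\F=\R$ it follows that
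\[
\lim_{\lambda\to\infty}\lambda^{-1}\ln|\tau(\lambda x,\lambda y,\lambda h)|=\theta_{I_A(C)}(x,y)\qquad\text{for }(x,y)\in C .
\]
Over any field we define the contour plot $\Gamma(A)$ to be the labeling $C\mapsto I_A(C)$.

Call $S\subset[M]$ a \emph{top set} of $C$ if $\theta_i>\theta_j$ on $C$ for all $i\in S$ and $j\notin S$. Then $\rk(S)=|I_A(C)\cap S|$. Thus knowing $\Gamma(A)$ is the same as knowing the ranks of all top sets.

\begin{definition}\label{def:go}
A \emph{Go-plot} is a labeling $C\mapsto I(C)$ of the chambers by $N$-element subsets of $[M]$ that obeys the following \emph{wall rule}. If $C$ and $C'$ lie to the left and to the right of a wall in $L_{ij}$, $i<j$, then either $I(C')=I(C)$, or
\[
i\in I(C),\qquad j\notin I(C),\qquad I(C')=I(C)-i+j .
\]
In the second case we say that the wall carries an \emph{$[i,j]$-soliton}.
\end{definition}

\begin{lemma}\label{lem:isgo}
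Every contour plot is a Go-plot.
\end{lemma}
\begin{proof}
Along a wall in $L_{ij}$, let $S$ be the set of $m$ with $\theta_m>\theta_i=\theta_j$. Crossing the wall can affect the membership of $i$ and $j$ only. On both sides the label contains $\rk(S\cup\{i,j\})-\rk(S)$ of these two indices. If $i$ is absent on the left, then $\rk(S\cup\{i\})=\rk(S)$, so $i$ is absent on the right as well.
\end{proof}

For a Go-plot $\Gamma$, let $f_\Gamma$ be the continuous function equal to $\theta_{I(C)}$ on each chamber $C$. By the wall rule it is convex across each wall, and therefore convex. Its maximal domains of linearity are closed convex polygons, possibly unbounded, which we call \emph{regions}. Each region $R$ has one label $I(R)$, and its boundary consists of solitons. The maximizing property of $I_A(C)$ gives
\begin{equation}\label{eq:Z}
A\in Z_\Gamma\iff
\begin{cases}
\Delta_{I(R)}(A)\neq0&\text{for every region }R,\\
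\Delta_J(A)=0&\text{whenever }\theta_J>f_\Gamma\text{ at some point.}
\end{cases}
\end{equation}

\subsection{The vertices of a Go-plot}
\begin{lemma}\label{lem:local}
Let $v$ be a vertex of the arrangement. Suppose the chambers adjacent to the walls arriving at $v$ from below are labeled, and that these walls obey the wall rule. The extensions to all chambers around $v$ that obey the wall rule are as follows.
\begin{itemize}
\item[(a)] At a double point there is exactly one extension, and it continues each arriving soliton along its line.
\item[(b)] At a triple point with indices $i<j<k$, if $[i,j]$ and $[j,k]$ arrive, there is exactly one extension, in which $[i,k]$ leaves.
\item[(c)] At such a triple point, if $[i,k]$ arrives and $j$ belongs to the adjacent labels, there are exactly two extensions. Either $[i,k]$ continues, or $[j,k]$ and $[i,j]$ leave.
\item[(d)] In all other cases at a triple point, at most one soliton arrives. There is exactly one extension, and it continues that soliton, if any, along its line.
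\end{itemize}
\end{lemma}
\begin{proof}
Identify labels with their indicator vectors in $\Z^M$. At a double point $L_{ij}\cap L_{kl}$, the difference between the rightmost and leftmost labels is a combination of the independent vectors $e_j-e_i$ and $e_l-e_k$. So the same solitons must occur above and below $v$. The two exchanges involve disjoint indices and can be made in either order. This proves (a).

At a triple point, the walls from left to right lie in $L_{ij},L_{ik},L_{jk}$ below $v$, and in $L_{jk},L_{ik},L_{ij}$ above $v$. The number $\rho=|I\cap\{i,j,k\}|$ is the same for all labels around $v$. If $\rho=0$ or $3$, no soliton occurs.

If $\rho=1$, follow from left to right the index that is present. On either side of $v$ it may stay fixed or make one of the moves $i\to j$, $j\to k$, $i\to k$. The double move $i\to j\to k$ is possible below $v$ only, and this is case (b).

If $\rho=2$, follow the index that is absent. On either side it may stay fixed or make one of the moves $j\to i$, $k\to j$, $k\to i$. The double move $k\to j\to i$ is possible above $v$ only, and this gives case (c).
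\end{proof}

A Go-plot therefore has three kinds of \emph{vertices}: $X$-crossings, where both lines in (a) carry solitons; \emph{fusions}, as in (b); and \emph{fissions}, the second extension in (c). An $X$-crossing is black if its two pairs interlace. The corners of the regions are vertices of the plot.

A \emph{level} at a vertex $v$ of the plot is a maximal set of indices with the same value of $\theta_j(v)$. The levels with more than one element are the two pairs of an $X$-crossing, and the triple of a fusion or fission. The proof above shows that the regions around $v$ differ only within these levels, in the following way.
\begin{itemize}
\item At an $X$-crossing, each of the four labels contains exactly one index of each pair, the one with larger $\theta$ near $v$.
\item At a fusion, each of the three labels contains exactly one index of the triple, the one with largest $\theta$ near $v$.
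\item At a fission, each of the three labels omits exactly one index of the triple, the one with smallest $\theta$ near $v$.
\end{itemize}

Let $R_0$ be the region containing the chamber $\theta_1>\dots>\theta_M$ on the far left, and put $I_0=I(R_0)$. For a contour plot, $I_0$ is the pivot set of $A$. A region other than $R_0$ is called \emph{free} unless it has an $X$-crossing as its lowest point.

Let $\nu$ be the number of solitons meeting $y=y_-$, and $\sigma$ the number of fissions. The $\nu+1$ regions meeting $y=y_-$ have no lowest point. Taking lowest points is a bijection from the other regions to the set of fissions and $X$-crossings. Hence the number $r(\Gamma)$ in \eqref{eq:rb} satisfies
\begin{equation}\label{eq:r}
r(\Gamma)=\#\{\text{free regions}\}=\nu+\sigma .
\end{equation}

\section{A weighted enumeration of Go-plots}\label{sec:3}
We now move a horizontal line from $y_-$ to $y_+$. Suppose the line at height $y$ contains no vertex of the arrangement. Let $n(y)$ be the number of pairs consisting of an $[i,j]$-soliton meeting the line and an index $m$ such that
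\[
i<m<j\qquad\text{and}\qquad m\text{ belongs to the labels adjacent to the soliton.}
\]
Let $c(y)$ be the number of these pairs with $\theta_m>\theta_i=\theta_j$ at the meeting point. Both numbers can change only at the height of a vertex. Vertices at the same height involve different walls, so we may pass them one at a time.

\begin{lemma}\label{lem:sweep}
When the line passes upward through a vertex of the arrangement, $c$ and $n$ change as follows.
\begin{itemize}
\item[(i)] At a black $X$-crossing, $c$ decreases by $1$ and $n$ decreases by $2$.
\item[(ii)] In case {\rm(c)} of Lemma~\ref{lem:local}, $c$ decreases by $1$ in both extensions. The number $n$ decreases by $1$ at a fission and is unchanged in the other extension.
\item[(iii)] In all other cases $c$ and $n$ are unchanged.
\end{itemize}
\end{lemma}
\begin{proof}
Let an $[i,j]$-soliton pass through a double point $v=L_{ij}\cap L_{kl}$. No difference $\theta_m-\theta_i$ with $m\ne i,j$ changes sign at $v$. The adjacent labels change only if $v$ is an $X$-crossing, and then they contain whichever of $k,l$ has larger $\theta$. If both or neither of $k,l$ lie between $i$ and $j$, the contribution of the soliton is unchanged.

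If exactly one of $k,l$ lies between $i$ and $j$, then by \eqref{eq:rate} that index has the larger $\theta$ below $v$ and the smaller $\theta$ above $v$. So the $[i,j]$-soliton loses one pair counted by $n$. This pair is counted by $c$ exactly when $\theta_k(v)>\theta_i(v)$. The same applies to the $[k,l]$-soliton with the roles exchanged. Since $\theta_k(v)\neq\theta_i(v)$, we obtain (i).

Now consider a triple point with indices $i<j<k$. For $m\notin\{i,j,k\}$, both the membership of $m$ and the sign of $\theta_m-\theta_i$ are constant near the point. Such an $m$ lies between $i$ and $k$ exactly when it lies in one of the disjoint intervals $(i,j)$, $(j,k)$. Its contribution is therefore unchanged. The only other possible pair consists of an $[i,k]$-soliton and $m=j$, and it occurs only in case (c). By \eqref{eq:rate}, on $L_{ik}$ we have $\theta_j>\theta_i$ below the point and $\theta_j<\theta_i$ above it. This gives (ii) and (iii).
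\end{proof}

The last observation also shows that
\begin{equation}\label{eq:ends}
\text{for }i<m<j,\text{ on }L_{ij}\text{ we have }\theta_m>\theta_i\text{ at }y=y_-\text{ and }\theta_m<\theta_i\text{ at }y=y_+ .
\end{equation}
In particular $c(y_+)=0$.

\begin{proposition}\label{pro:count}
For every prime power $q$,
\[
\sum_{\Gamma}(q-1)^{r(\Gamma)}q^{b(\Gamma)}=|\Gr(N,M)(\F_q)|,
\]
where the sum is over all Go-plots.
\end{proposition}
\begin{proof}
A \emph{partial plot} up to height $y$ is a labeling of the chambers meeting the half-plane below $y$ that obeys the wall rule in that half-plane. Give it the weight
\[
(q-1)^{\nu+\sigma(y)}\,q^{\,b(y)+c(y)},
\]
where $\sigma(y)$ and $b(y)$ count its fissions and black $X$-crossings. Let $W(y)$ be the total weight. By \eqref{eq:r} and $c(y_+)=0$, the sum in the statement is $W(y_+)$.

By Lemmas~\ref{lem:local} and \ref{lem:sweep}, a partial plot extends across a vertex in one way and keeps its weight, except in case (c). In that case the two extensions multiply the weight by $1/q$ and $(q-1)/q$. These factors add up to $1$, so $W(y_+)=W(y_-)$.

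To compute $W(y_-)$, move along the line $y=y_-$ from left to right, choosing the labels as we go. In a chamber with label $I$, put
\[
\ell=\#\{(k,l):k<l,\ k\in I,\ l\notin I,\ \theta_k>\theta_l\}.
\]
Give the choices made so far the weight $(q-1)^{\nu'}q^{\,c'+\ell}$, where $\nu'$ is the number of solitons already crossed and $c'$ is their contribution to $c(y_-)$.

Cross a wall in $L_{ij}$, $i<j$. Unless $i\in I$ and $j\notin I$, both the label and $\ell$ are unchanged. If $i\in I$ and $j\notin I$, there are two choices.

If the label is kept, $\ell$ loses the pair $(i,j)$ only, and the weight is multiplied by $1/q$.

If $i$ is replaced by $j$, the pair $(i,j)$ is again lost. Each other counted pair $(i,l)$ is replaced by $(j,l)$ unless $i<l<j$. Each other counted pair $(k,j)$ is replaced by $(k,i)$ unless $i<k<j$. No further pairs appear. By \eqref{eq:ends}, no pair $(i,l)$ with $i<l<j$ was counted, while every pair $(k,j)$ with $k\in I$ and $i<k<j$ was counted. The number of the latter is the contribution of the new soliton to $c'$. So the weight is multiplied by $(q-1)/q$.

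The total weight is therefore constant along the line. On the far right $\ell=0$, and the total is $W(y_-)$. On the far left the total is $\sum_Iq^{\#\{(k,l):\,k<l,\ k\in I,\ l\notin I\}}$, which counts the matrices of rank $N$ in reduced row echelon form over $\F_q$.
\end{proof}

\section{The decomposition of the Grassmannian by Go-plots}\label{sec:4}
Throughout this section $\Gamma$ is a fixed Go-plot. We do not yet know that $Z_\Gamma$ is nonempty. For $A\in Z_\Gamma$ we normalize $\Delta_{I_0}(A)=1$, and we write $\Delta_R$ for $\Delta_{I(R)}(A)$.

\subsection{The coordinates}
Let $v$ be an $X$-crossing. Denote its two pairs by $B_v^+$ and $B_v^-$, where $B_v^+$ has the larger value of $\theta$ at $v$. The four labels around $v$ are $J_v\cup\{k,l\}$ with $k\in B_v^+$ and $l\in B_v^-$, for a fixed set $J_v$. The following sign rule is due to Kodama and Williams \cite{KW13}; see also \cite{H}.

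\begin{lemma}\label{lem:X}
For $A\in Z_\Gamma$, the four regions around an $X$-crossing satisfy
\[
\Delta_{\rm top}\Delta_{\rm bottom}=\varepsilon\,\Delta_{\rm left}\Delta_{\rm right},
\]
where $\varepsilon=-1$ if the crossing is black and $\varepsilon=1$ if it is white.
\end{lemma}
\begin{proof}
Write $J=J_v$. Since $\theta_{J\cup B_v^+}(v)>f_\Gamma(v)$, we have $\Delta_{J\cup B_v^+}=0$ by \eqref{eq:Z}. If the four indices are $i<j<k<l$, the three-term Pl\"ucker relation reads
\[
\Delta_{Jik}\Delta_{Jjl}=\Delta_{Jij}\Delta_{Jkl}+\Delta_{Jil}\Delta_{Jjk}.
\]
The vanishing product is on the left if the crossing is black, and on the right otherwise.
\end{proof}

We define the \emph{coordinates} of $A\in Z_\Gamma$ by
\begin{equation}\label{eq:coord}
z_R=\Delta_R\quad(R\text{ a free region}),\qquad
w_v=\Delta_{J_v\cup B_v^-}\quad(v\text{ a black $X$-crossing}).
\end{equation}
There are $r(\Gamma)$ coordinates $z_R\in\F^*$ and $b(\Gamma)$ coordinates $w_v\in\F$.

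We call a function of $A$ \emph{polynomial} if one element of $\Z[z_R^{\pm1},w_v]$ represents it on $Z_\Gamma$ over every field. We call it a \emph{unit} if this element can be taken to be a Laurent monomial in the $z_R$, up to sign. At an $X$-crossing, the left, right and bottom regions all contain points lower than the crossing. So Lemma~\ref{lem:X}, applied to the $X$-crossings in order of height, shows that every $\Delta_R$ is a unit.

\subsection{Reconstruction of the matrix}
For a region $R$ with label $I$, represent $A$ by the matrix whose rows are indexed by $I$ and whose columns in $I$ form the identity. Its other entries are
\[
a^R_{kl}=\pm\Delta_{I-k+l}/\Delta_I\qquad(k\in I,\ l\notin I),
\]
with signs depending only on $I,k,l$. In particular, $a^R_{kl}$ is a unit if $I-k+l$ is a label. Suppose that $R'$ is adjacent to $R$ and $I(R')=I-i+j$, where now $i$ may be smaller or larger than $j$. Row reduction gives, for $k\in I-i$ and $l\notin I+j$,
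\begin{equation}\label{eq:pivot}
a^{R'}_{jl}=\frac{a^R_{il}}{a^R_{ij}},\qquad
a^{R'}_{ki}=-\frac{a^R_{kj}}{a^R_{ij}},\qquad
a^{R'}_{kl}=a^R_{kl}-\frac{a^R_{kj}\,a^R_{il}}{a^R_{ij}},
\end{equation}
and the denominator is a unit.

\begin{proposition}\label{pro:poly}
All entries $a^R_{kl}$ are polynomial.
\end{proposition}
\begin{proof}
Define the \emph{depth} of $a^R_{kl}$ to be $d=\inf_R(\theta_k-\theta_l)\in[-\infty,\infty)$. There are finitely many entries, and we argue by induction on the depth. Write $I=I(R)$.

If $d<0$, then $\theta_{I-k+l}>f_\Gamma$ somewhere, and $a^R_{kl}=0$ by \eqref{eq:Z}.

If $d\ge0$, the infimum is attained on a side or at a corner of $R$. Suppose $d=0$. Then either a side of $R$ is a soliton with indices $k,l$, or $k$ and $l$ lie in the same level at a corner of $R$. In both cases $I-k+l$ is a label, so $a^R_{kl}$ is a unit.

Now let $d>0$, and assume that all entries of smaller depth are polynomial. No two lines of the arrangement are parallel, so the infimum is attained at a corner $v$ of $R$. Let $B\ni k$ and $B'\ni l$ be the levels at $v$. They are distinct because $d>0$. By the description of the vertices in Section~\ref{sec:2}, one of three cases holds.

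\smallskip
\emph{Case 1: $|I\cap B|=1$ and $|B'\setminus I|=1$.}
Each region $Q$ around $v$ has a unique $k(Q)\in I(Q)\cap B$ and a unique $l(Q)\in B'\setminus I(Q)$. Put $\alpha(Q)=a^Q_{k(Q)l(Q)}$, so that $\alpha(R)=a^R_{kl}$.

We claim that if one $\alpha(Q)$ is polynomial, then all are. Let $Q,Q'$ be adjacent at $v$, with $I(Q')=I(Q)-i+j$. If $\{i,j\}$ is contained in $B$ or in $B'$, then $\alpha(Q')$ is a unit multiple of $\alpha(Q)$ by \eqref{eq:pivot}. Otherwise
\[
\alpha(Q')-\alpha(Q)=-a^Q_{k(Q)j}\,a^Q_{i\,l(Q)}\big/a^Q_{ij}.
\]
The numbers $(\theta_{k(Q)}-\theta_j)(v)$ and $(\theta_i-\theta_{l(Q)})(v)$ are nonzero and have sum $d$. They bound the depths of the two factors in the numerator from above. If one of them is negative, the product vanishes. If both are positive, both factors have depth less than $d$. In either case the difference is polynomial, which proves the claim.

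Near $v$, the function $\theta_{k(Q)}-\theta_{l(Q)}$ agrees on $Q$ with the convex function
\[
g=\max_{m\in B}\theta_m-\min_{m\in B'}\theta_m .
\]
If $v$ is not a minimum of $g$, then some $\alpha(Q)$ has depth less than $d$, and we are done.

If $v$ is a minimum, the convex hulls of $\{\nabla\theta_m:m\in B\}$ and $\{\nabla\theta_m:m\in B'\}$ intersect. The gradients $\nabla\theta_m=(\kappa_m,\kappa_m^2)$ lie on a parabola, so none of them lies in the convex hull of the others. Hence neither level is a singleton, and $B,B'$ are the two pairs of an $X$-crossing. Two chords of a parabola with distinct endpoints meet only if their pairs interlace. Thus $v$ is black and $B'=B_v^-$. Then $I-k+l=J_v\cup B_v^-$, and $a^R_{kl}=\pm w_v/\Delta_R$ is polynomial.

\smallskip
\emph{Case 2: $v$ is a fusion, $B'$ is its triple, and $B=\{k\}$.}
For $i\in B'$ let $R_i$ be the region at $v$ whose label contains $i$. For distinct $i,j\in B'$ put $\alpha_{ij}=a^{R_i}_{kj}$. Our entry is one of these six. Whenever $B'=\{i,j,m\}$, formula \eqref{eq:pivot} gives
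\begin{equation}\label{eq:three}
\alpha_{ji}=(\text{unit})\,\alpha_{ij},\qquad
\alpha_{jm}=\alpha_{im}+(\text{unit})\,\alpha_{ij}.
\end{equation}
It is therefore enough to show that $\alpha_{ij}$ is polynomial for two of the three unordered pairs $\{i,j\}$.

Move away from $v$ along the soliton separating $R_i$ and $R_j$. There $\theta_i=\theta_j$, and $\theta_m-\theta_j$ decreases. By \eqref{eq:rate}, $\theta_k-\theta_j$ decreases as well unless $\{i,j\}$ and $\{k,m\}$ interlace. Of the three ways to split four indices into two pairs, exactly one interlaces. So for two of the pairs $\{i,j\}$ the entry $\alpha_{ij}$ has depth less than $d$.

\smallskip
\emph{Case 3: $v$ is a fission, $B$ is its triple, and $B'=\{l\}$.}
For $i\in B$ let $R_i$ be the region at $v$ whose label omits $i$, and put $\alpha_{ij}=a^{R_i}_{jl}$. Again \eqref{eq:pivot} gives \eqref{eq:three} whenever $B=\{i,j,m\}$. Along the soliton separating $R_i$ and $R_j$, the difference $\theta_m-\theta_j$ now increases. By \eqref{eq:rate}, $\theta_j-\theta_l$ decreases unless $\{i,j\}$ and $\{l,m\}$ interlace. We conclude as in Case 2.
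\end{proof}

\subsection{The main theorem}
Propositions~\ref{pro:count} and \ref{pro:poly} now combine as follows.

\begin{theorem}\label{th:main}
Let $(\kappa,h)$ be generic and let $\Gamma$ be a Go-plot. Over every field $\F$, the coordinates \eqref{eq:coord} define a bijection
\[
Z_\Gamma\longrightarrow(\F^*)^{r(\Gamma)}\times\F^{\,b(\Gamma)} .
\]
The inverse is given by a matrix $\Phi_\Gamma$ with entries in $\Z[z_R^{\pm1},w_v]$, independent of $\F$. The Grassmannian is the disjoint union of the sets $Z_\Gamma$ over all Go-plots.
\end{theorem}
\begin{proof}
The last statement is Lemma~\ref{lem:isgo}. Proposition~\ref{pro:poly} for the region $R_0$ gives a matrix $\Phi_\Gamma$ over $\Z[z_R^{\pm1},w_v]$, with the identity in the columns $I_0$, such that
\[
A=\Phi_\Gamma(z(A),w(A))\qquad\text{for all }A\in Z_\Gamma .
\]
Hence the coordinate map is injective, and $|Z_\Gamma(\F_q)|\le(q-1)^{r(\Gamma)}q^{b(\Gamma)}$. By Proposition~\ref{pro:count}, the two sides have the same sum over all $\Gamma$. So equality holds for each $\Gamma$, and the theorem is true over every finite field.

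It follows that the following identities hold at every point $(z,w)$ over every finite field:
\begin{itemize}
\item the minors of $\Phi_\Gamma(z,w)$ listed in \eqref{eq:coord} equal $z_R$ and $w_v$;
\item for each region $R$, the minor $\Delta_{I(R)}(\Phi_\Gamma(z,w))$ equals the signed monomial obtained from Lemma~\ref{lem:X};
\item $\Delta_J(\Phi_\Gamma(z,w))=0$ whenever $\theta_J>f_\Gamma$ somewhere.
\end{itemize}
An element of $\Z[z_R^{\pm1},w_v]$ that vanishes at all points over $\F_p$, for all primes $p$, is zero. So these identities hold over $\Z$, and hence over any field. By \eqref{eq:Z} they say that $\Phi_\Gamma(z,w)$ lies in $Z_\Gamma$ and has coordinates $(z,w)$.
\end{proof}

Over $\R$ the theorem classifies the large-scale patterns of KP solitons together with their singular line-solitons. A \emph{signing} of $\Gamma$ assigns $\pm1$ to each region so that $R_0$ receives $+1$, and so that the product of the four signs at an $X$-crossing is $-1$ if it is black and $+1$ if it is white.

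\begin{corollary}\label{cor:sign}
The signs of the dominant terms of a real KP soliton form a signing of its contour plot. Conversely, each of the $2^{r(\Gamma)}$ signings of each Go-plot $\Gamma$ occurs, and the points $A$ that realize it form a cell homeomorphic to $\R^{r(\Gamma)+b(\Gamma)}$.
\end{corollary}
\begin{proof}
The first statement is Lemma~\ref{lem:X}. A signing is determined by arbitrary signs on the free regions, so the second statement follows from Theorem~\ref{th:main}.
\end{proof}

\begin{corollary}
At a generic multi-time, the contour plot of any matroid of rank $N$ on $[M]$, realizable or not, is the contour plot of a point of $\Gr(N,M)(\F)$ for every field $\F$.
\end{corollary}
\begin{proof}
The definition of the contour plot and the proof of Lemma~\ref{lem:isgo} use only the rank function. Now apply Theorem~\ref{th:main}.
\end{proof}

\section{Go-diagrams and the $\kappa$-direct sum}\label{sec:5}
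\subsection{Positroid strata and Deodhar components}\label{sec:5.1}
We first recall the facts we need from \cite{D,MR,P,KLS,KW13,TW}. A \emph{positroid stratum} is obtained by prescribing the ranks of all cyclic intervals in $[M]$. The strata $S_\pi$ are indexed by decorated permutations $\pi$. Over any field, $S_\pi$ is the disjoint union of the Deodhar components of the Go-diagrams with permutation $\pi$. If a Go-diagram has $e$ empty boxes and $b$ black stones, its component is isomorphic to $(\F^*)^e\times\F^{\,b}$, and $e+2b=\dim S_\pi$.

The Go-diagram $D(A)$ can be read from $A$ as follows. Put $A$ in reduced row echelon form. The rows of the diagram are indexed by the pivots, increasing downward, and the columns by the nonpivots, increasing to the left. There is a box $(i,j)$ whenever the pivot $i$ is smaller than the nonpivot $j$. For a lattice point $P$ weakly north-west of the boundary path of the diagram, put
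\begin{equation}\label{eq:W}
W_P=\operatorname{span}\bigl(\{\text{rows of $A$ below }P\}\cup\{e_j:\text{column $j$ is to the left of }P\}\bigr).
\end{equation}
Let $\Lambda_P$ be the set of positions of the last nonzero entries of the nonzero vectors in $W_P$. The sets $\Lambda_P$ at the two ends of a unit edge differ by one index, and we label the edge by that index.

These labels form the pipe dream of $D(A)$. The pipes start at the steps $1,\dots,M$ of the south-east boundary and move left and up. A box contains a stone exactly when its two pipes go straight through it. The stone is black exactly when the label on the bottom edge is smaller than the label on the right edge.

This is Deodhar's definition, in the form of \cite[Section~4]{MR}, written out for the Grassmannian. Indeed, the spaces $W_P$ along a lattice path form a complete flag, which is a coordinate flag for the south-east boundary. Moving the path across a box changes exactly one member of the flag. The sets $\Lambda_P$ record the positions of these intermediate flags relative to the opposite coordinate flag.

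\begin{corollary}\label{cor:count}
Each $Z_\Gamma$ lies in one positroid stratum $S_\pi$, and
\[
r(\Gamma)+2b(\Gamma)=\dim S_\pi .
\]
For all $\pi$ and $b$, the number of Go-plots with permutation $\pi$ and $b$ black $X$-crossings equals the number of Go-diagrams with permutation $\pi$ and $b$ black stones. In particular, it does not depend on the multi-time.
\end{corollary}
\begin{proof}
The line $y=y_-$ meets the lines $L_{ij}$ in order of increasing $\kappa_i+\kappa_j$. So the orderings of the $\theta_j$ in the chambers along it are the same as for $h=0$ and $y=-1$, where $\theta_j=\kappa_jx-\kappa_j^2$. Their top sets are exactly the intervals in $[M]$. In the same way, the top sets along $y=y_+$ are exactly the complements of intervals. The labels along these two lines thus determine the positroid stratum and are determined by it.

By Lemma~\ref{lem:sweep}, $n(y_-)-n(y_+)=\sigma+2b(\Gamma)$. Together with \eqref{eq:r}, this gives
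\[
r(\Gamma)+2b(\Gamma)=\nu+n(y_-)-n(y_+).
\]
The right side takes one value $\delta$ on all Go-plots with permutation $\pi$. Put $\delta'=\dim S_\pi$, and let $G_b$ and $G_b'$ be the numbers of Go-plots and Go-diagrams in the statement. Counting the points of $S_\pi$ over $\F_q$ in two ways gives the polynomial identity
\[
\sum_bG_b\,(q-1)^{\delta-2b}q^b=\sum_bG'_b\,(q-1)^{\delta'-2b}q^b .
\]
The highest and lowest exponents of $q$ add up to $\delta$ on the left and to $\delta'$ on the right, so $\delta=\delta'$. The polynomials $(q-1)^{\delta-2b}q^b$ have distinct degrees, so $G_b=G'_b$.
\end{proof}

\begin{remark}
Let $\gcd(N,M)=1$. Galashin and Lam \cite{GL} showed that the open positroid stratum has $\frac1M\binom MN$ Go-diagrams with $M-1$ empty boxes. So at every generic multi-time, this rational Catalan number counts the contour plots in that stratum with $r(\Gamma)=M-1$. Our proof of Corollary~\ref{cor:count} does not provide a bijection.
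\end{remark}

Kodama and Williams \cite{KW13} constructed the contour plot for $t\ll0$ from the Go-diagram. To place their result in our family, we check that the two decompositions agree at that multi-time.

\begin{proposition}\label{pro:deodhar}
Suppose that $h_j=-\kappa_j^3$ is generic. Then the sets $Z_\Gamma$ are the Deodhar components, and $b(\Gamma(A))$ is the number of black stones of $D(A)$.
\end{proposition}
\begin{proof}
For any real $\rho_1<\rho_2<\rho_3$ there is a point of the plane at which $\theta_j=-(\kappa_j-\rho_1)(\kappa_j-\rho_2)(\kappa_j-\rho_3)+\text{const}$. Hence every union of an initial interval and another interval is a top set.

For a lattice point $P$, let $m_1$ be the largest pivot above $P$, or $0$ if there is none. Let $m_2+1$ be the smallest nonpivot to the left of $P$, or $M+1$ if there is none. Then $m_1\le m_2$ and
\[
W_P=\bigl(A\cap\F^{(m_1,M]}\bigr)+\F^{(m_2,M]},
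\]
where $A$ is viewed as its row space and $\F^S$ is the coordinate subspace on $S$. So $\Lambda_P$ contains $(m_2,M]$ and avoids $[1,m_1]$. For $m_1<m\le m_2$, projecting $W_P$ to the coordinates $m,\dots,M$ gives
\[
|\Lambda_P\cap[m,m_2]|=\rk([1,m_1]\cup[m,m_2])-\rk([1,m_1]).
\]
Thus $\Gamma(A)$ determines $D(A)$, by a rule independent of the field. The resulting map from Go-plots to Go-diagrams is onto, and so it is a bijection by Corollary~\ref{cor:count}. Comparing the numbers of points of a component over $\F_q$ gives the last statement.
\end{proof}

\subsection{The $\kappa$-direct sum of arbitrary blocks}
Let $[M]=\mathcal I_1\sqcup\dots\sqcup\mathcal I_K$, and let $A_k$ be an $n_k$-dimensional subspace of $\F^{\mathcal I_k}$. The \emph{$\kappa$-direct sum} \cite{HKL} is the subspace
\[
A=\widehat\bigoplus_{k=1}^KA_k=A_1\oplus\dots\oplus A_K\subset\F^M .
\]
We impose no positivity on the blocks. Each block has a contour plot $\Gamma_k=\Gamma(A_k)$, formed with the functions $\theta_j$, $j\in\mathcal I_k$.

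The unbounded solitons of $\Gamma_k$ for $y\gg0$ and $y\ll0$ are, respectively, the upper and lower chords in the chord diagram of its permutation \cite{CK,KW13}. By the proof of Corollary~\ref{cor:count}, they do not depend on $h$. Let $\cross^+$ be the number of interlacing pairs of upper chords from different blocks, and define $\cross^-$ in the same way for lower chords.

An $X$-crossing is \emph{mixed} if its two solitons belong to different blocks. A box $(i,j)$ is \emph{mixed} if $i$ and $j$ belong to different blocks.

\begin{theorem}\label{th:sum}
Let $A=\widehat\bigoplus_{k=1}^KA_k$ and $\beta=\frac12(\cross^++\cross^-)$.
\begin{itemize}
\item[(a)] At every generic multi-time, $\Gamma=\Gamma(A)$ is the superposition of $\Gamma_1,\dots,\Gamma_K$, and it has exactly $\beta$ mixed black $X$-crossings.
\item[(b)] We have $Z_\Gamma\cong Z_{\Gamma_1}\times\dots\times Z_{\Gamma_K}\times\F^{\,\beta}$. A point of $Z_\Gamma$ is a $\kappa$-direct sum for the given partition if and only if $w_v=0$ at all mixed black $X$-crossings $v$.
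\item[(c)] The rows and columns of $D(A)$ indexed by $\mathcal I_k$ form the diagram $D(A_k)$. Every mixed box $(i,j)$ contains a stone. If $p$ and $s$ are the labels of its horizontal and vertical pipes, the stone is black if and only if $i<s<p<j$. Exactly $\beta$ mixed boxes are black.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Ranks are additive over the blocks, so $I_A(C)$ is the union of the labels of the blocks. Hence $\Gamma$ is the superposition.

For solitons $E=[i,j]$ and $E'=[k,l]$ of different blocks, put $\omega(E,E')=\chi(j)-\chi(i)$, where $\chi$ is the indicator function of the interval $(k,l)$. This number is $1$ if $i<k<j<l$, is $-1$ if $k<i<l<j$, and is $0$ otherwise. So $\omega$ is antisymmetric, and
\[
\omega([i,j],E')+\omega([j,m],E')=\omega([i,m],E').
\]
Let $\Omega(y)$ be the sum of $\omega(E,E')$ over all pairs of solitons from different blocks that meet the line at height $y$, with $E$ to the left of $E'$. By additivity, $\Omega$ does not change at fusions or fissions. It also does not change at $X$-crossings that are white or not mixed.

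If $i<k<j<l$, then $\kappa_i+\kappa_j<\kappa_k+\kappa_l$. So $L_{ij}$ is to the left of $L_{kl}$ below their intersection and to the right above it. It follows that $\Omega$ decreases by $2$ at each mixed black crossing, that $\Omega(y_-)=\cross^-$, and that $\Omega(y_+)=-\cross^+$. This proves (a).

(b) Every label of $\Gamma$ has $n_k$ elements in $\mathcal I_k$ for each $k$. The set $J_v\cup B_v^-$ has the same property exactly when $v$ is not mixed. So the mixed coordinates $w_v$ vanish on direct sums.

Conversely, suppose that they vanish at $A'\in Z_\Gamma$. Pass to the algebraic closure of $\F$, and multiply the columns in each $\mathcal I_k$ by an arbitrary scalar $\lambda_k\ne0$. This preserves the contour plot and all coordinates of $A'$. By Theorem~\ref{th:main} it fixes $A'$. Hence $A'$ is the sum of its intersections with the spaces $\F^{\mathcal I_k}$.

The direct sums in $Z_\Gamma$ are those whose blocks lie in $Z_{\Gamma_1},\dots,Z_{\Gamma_K}$. So the locus where the $\beta$ mixed coordinates vanish is $\prod_kZ_{\Gamma_k}$, and Theorem~\ref{th:main} gives the product decomposition.

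(c) The reduced row echelon form of $A$ consists of the rows of the echelon forms of the blocks. By \eqref{eq:W}, $W_P(A)=\bigoplus_kW_{P_k}(A_k)$, where $P_k$ is the image of $P$ after the rows and columns of the other blocks are deleted. Hence $\Lambda_P(A)$ is the disjoint union of the sets $\Lambda_{P_k}(A_k)$.

A vertical edge in a row of block $k$, or a horizontal edge in a column of block $k$, therefore has the same label as its image in $D(A_k)$. Consequently the boxes that are not mixed keep their fillings, and both pipes go straight through every mixed box.

A pipe that reaches the box $(i,j)$ starts at one of the steps $i,\dots,j$. The pipe starting at $j$ cannot enter this box from the right, and the pipe starting at $i$ cannot enter it from below. So $i\le p<j$ and $i<s\le j$, and the condition $s<p$ for a black stone becomes $i<s<p<j$.

Finally, the Go-diagrams and the chord diagrams do not depend on $\kappa$. Choose $\kappa$ so that $h_j=-\kappa_j^3$ is generic, and apply Proposition~\ref{pro:deodhar} to $A$ and to each block. The number of black mixed boxes is then $b(\Gamma)-\sum_kb(\Gamma_k)$, which equals $\beta$ by (a).
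\end{proof}

For totally nonnegative blocks, the filling rule in (c) is that of \cite{H}, where $[i,p]$ and $[s,j]$ are the two line-solitons attached to the box.

\begin{remark}
The vertex operator $V[A_k]$ of \cite{HKL,H} attaches the coefficient $a_{ij}\prod_p(\kappa_p-\kappa_j)/(\kappa_p-\kappa_i)$ to the entry $a_{ij}$, where $p$ runs over the pivots of $A_k$ other than $i$. Divide column $j$ of $A_k$ by $\prod_p(\kappa_p-\kappa_j)$, with $p$ now running over the pivots of the other blocks. Comparing coefficients shows that $V[A_1]\cdots V[A_K]$ is the vertex operator of the $\kappa$-direct sum of the rescaled blocks. Rescaling columns changes neither contour plots nor Go-diagrams, so Theorem~\ref{th:sum} applies to these products.

By Lemma~\ref{lem:X}, an odd number of the four regions at a black $X$-crossing are negative, so exactly two of its four arms are singular. At every generic multi-time, the solution therefore has exactly $\beta$ mixed crossings with two regular and two singular arms.
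\end{remark}

\section{Examples}\label{sec:6}
\subsection{A case of $\Gr(2,6)$}
\begin{example}\label{ex:26}
Consider the open positroid stratum of $\Gr(2,6)$. It has dimension $8$ and is defined by $\Delta_{12}\Delta_{23}\cdots\Delta_{56}\Delta_{16}\ne0$. On it every singleton has rank one, and every set with two cyclically adjacent indices has rank two.

For $h_j=-\kappa_j^3$, the remaining nonempty top sets are $\{1,3\}$, $\{1,4\}$ and $\{1,5\}$. So the Deodhar components in this stratum are distinguished by the vanishing of $\Delta_{13},\Delta_{14},\Delta_{15}$. There are five of them: none of these minors vanishes, exactly one vanishes, or $\Delta_{13}=\Delta_{15}=0$.

Now let $h$ be a small generic perturbation of $(0,-1,0,-1,0,-1)$. Let $j$ be even and $k\ne j,j\pm1$, with indices taken modulo $6$. The segment from $\nabla\theta_j$ to $\nabla\theta_k$ meets the segment from $\nabla\theta_{j-1}$ to $\nabla\theta_{j+1}$. By the choice of $h$, a convex combination of $\theta_j,\theta_k$ is then everywhere smaller than a convex combination of $\theta_{j-1},\theta_{j+1}$. So a top set containing $j$ and $k$ also contains a neighbor of $j$. On the other hand, all subsets of $\{1,3,5\}$ are top sets near the triple point of $1,3,5$. The pieces are therefore distinguished by the vanishing of $\Delta_{13},\Delta_{35},\Delta_{15}$, and they are as follows.
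\[
\begin{array}{c|c|c}
\text{vanishing minors}&\text{number of pieces}&Z_\Gamma\\ \hline
\text{none}&1&(\F^*)^8\\
\text{exactly one}&3&(\F^*)^6\times\F\\
\text{all three}&1&(\F^*)^4\times\F^{\,2}
\end{array}
\]
The numbers $1,3,1$ agree with those for the Deodhar components, as Corollary~\ref{cor:count} requires. The three minors now form a triangle in the hexagon, whereas $13,14,15$ share a vertex. So this decomposition is not a cyclic shift or a reflection of the Deodhar decomposition.

The last piece consists of the matrices
\[
\begin{pmatrix}1&0&a_1&m_1&a_2&m_2\\0&1&0&a_3&0&a_4\end{pmatrix},
\qquad a_1,\dots,a_4\in\F^*,\quad m_1,m_2\in\F .
\]
For $m_1=m_2=0$ we get the $\kappa$-direct sum of two Y-shaped solitons on $\{1,3,5\}$ and $\{2,4,6\}$. Their upper chords $[1,5]$ and $[2,6]$ give $\cross^+=1$. Their lower chords $[1,3],[3,5]$ and $[2,4],[4,6]$ give $\cross^-=3$. Thus $\beta=2$, which accounts for the parameters $m_1,m_2$.
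\end{example}

\subsection{A case of $\Gr(3,7)$}
\begin{example}
The running example of \cite{H} has totally nonnegative blocks with permutations $(1,3,6,4)$ and $(2,7,5)$, in strata of dimensions $3$ and $2$. By Lemma~\ref{lem:X}, the blocks themselves have no black $X$-crossings. The only interlacing upper chords from different blocks are $[1,3]$ and $[2,7]$. The interlacing lower chords are $[1,4]$ with $[2,5]$, $[4,6]$ with $[2,5]$, and $[4,6]$ with $[5,7]$.

Hence $\beta=2$, in agreement with the two black stones found in \cite{H}. By Theorem~\ref{th:sum}, the solution has exactly two black $X$-crossings at every generic multi-time. The real solitons with the same contour plot form $(\R^*)^5\times\R^2$, inside a positroid stratum of dimension $5+2\cdot2=9$.
\end{example}

\subsection{Hirota $N$-solitons}
\begin{example}
Let every block be a single line-soliton $[i_k,j_k]$, regular or singular. The upper and lower chords coincide, so $\beta$ is the number of interlacing pairs among the $[i_k,j_k]$. The real KP solitons whose contour plot consists of these $N$ lines form $(\R^*)^N\times\R^{\beta}$, and the Hirota solutions are those with last $\beta$ coordinates zero. For $\pi=(1,4)(2,6)(3,8)(5,7)$ we have $\beta=4$. So each of these four-soliton solutions has a four-parameter family of deformations with the same dominant terms at the given multi-time, and no other member of the family is a $\kappa$-direct sum of the four line-solitons.
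\end{example}

\end{document}
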